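\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\sE{\mathcal{E}}
\def\sF{\mathcal{F}}
\def\sL{\mathcal{L}}
\def\sX{\mathcal{X}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\bD{{\overline D}}
\def\1{\mathbf{1}}
\def\diam{\operatorname{diam}}
\def\HK{\mathbf{HK}}
\def\bJ{\mathbf{J}}
\def\CP{\mathrm{Cap}}
\def\Cod{\mathrm{Cod}}
\def\wt{\widetilde}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Reflected jump processes beyond Ahlfors regular domains]{Heat kernel for reflected jump processes beyond Ahlfors regular domains}
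\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a symmetric jump process with mixed stable-like heat kernel estimates on a volume doubling space. We obtain two-sided heat kernel estimates for its reflection on Borel sets whose density in balls may degenerate polynomially, with any exponent below a threshold $\gamma_*$. The time scale of the reflected process is the ambient one divided by the density, and a growth condition on this quotient is necessary and sufficient. The threshold is always positive, because stable-like estimates self-improve, and it is sharp on Euclidean spaces and on the Vicsek set. Ahlfors regular sets are exactly the doubling sets on which the time scale does not change. No reverse volume doubling is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Gaussian and sub-Gaussian heat kernel bounds pass from a diffusion to its reflection on a uniform domain \cite{GS,Mu1}. For a jump process, reflection on a set $D$ means that only the jumps between points of $D$ are kept in the Dirichlet form; see \cite{BBC,CF}. In this paper we ask for which $D$ the resulting process has stable-like heat kernel bounds, and what its time scale is.

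For Ahlfors $n$-regular open subsets of $\R^n$, such bounds go back to Chen and Kumagai \cite{CK,CK2}. On a metric measure space $(\sX,d,m)$ with volume doubling (VD) and reverse volume doubling (RVD), Chen, Kumagai and Wang \cite{CKW} characterized the estimate $\HK(\phi)$ with time scale $\phi$ by jump kernel bounds and a cut-off Sobolev inequality. Malmquist \cite{Ma} weakened (RVD) to a condition (QRVD) that permits atoms. Murugan \cite{Mu2}, adapting a method of Eriksson-Bique, replaced the cut-off Sobolev inequality by a capacity upper bound.

The work closest to ours is that of Cao and Chen \cite{CC}. They proved that, under (VD), (QRVD) and $\HK(\phi)$, the reflected form on an open set $D$ is regular and satisfies $\HK(\phi)$ if $D$ is \emph{Ahlfors regular}, that is, if
\begin{equation}\label{e:AR}
m(D\cap B(x,r))\ge c\,m(B(x,r))\quad\hbox{for }x\in D,\ 0<r<\diam(D)/2.
\end{equation}
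A second proof, based on the capacity criterion, is given in \cite[Section 2.7]{Mu2}. Condition \eqref{e:AR} excludes outward cusps, strips, and all other sets that become thin at some places or scales. We replace it by a bound on the rate at which the density can decrease.

\begin{definition}\label{D:cod}
A Borel set $D\subset\sX$ with at least two points is \emph{admissible} if $V_D(x,r):=m(D\cap B(x,r))>0$ for all $x\in D$ and $r>0$. Put $r_D:=2\diam(D)\in(0,\infty]$ and
\[
\theta(x,r):=\frac{V_D(x,r\wedge r_D)}{m(B(x,r\wedge r_D))},\qquad
\phi_D(x,r):=\frac{\phi(r)}{\theta(x,r)}\qquad\hbox{for }x\in\bD,\ r>0.
\]
For $\gamma\ge0$, the \emph{codimension condition} $\Cod(\gamma)$ holds if, for some $c>0$,
\[
\theta(x,R)\ge c\,(r/R)^{\gamma}\,\theta(x,r)\quad\hbox{for }x\in\bD,\ 0<r\le R.
\]
The \emph{growth condition} (G) holds if, for some $c,\delta>0$,
\[
\phi_D(x,R)\ge c\,(R/r)^{\delta}\,\phi_D(x,r)\quad\hbox{for }x\in\bD,\ 0<r\le R.
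\]
\end{definition}

Open sets with at least two points are admissible. Under (VD), Ahlfors regularity means $\theta\asymp1$, and then $\Cod(0)$ and (G) hold.

Our main result, Theorem \ref{T:main}, assumes only (VD) and $\HK(\phi)$ on the ambient space. It provides a threshold $\gamma_*>0$ with the following property. If $D$ satisfies $\Cod(\gamma)$ for some $\gamma<\gamma_*$, then the reflected space is doubling and has stable-like heat kernel bounds if and only if (G) holds, and its time scale is then $\phi_D$. The case $\theta\asymp1$ gives the regularity and the heat kernel bounds of \cite[Theorem 2.8]{CC}, without (QRVD) and without openness of $D$. We also prove the converse of that theorem. For $\alpha$-stable processes on $\R^n$ one may take any $\gamma<2-\alpha$. For $\beta$-stable-like processes on a fractal carrying a diffusion of walk dimension $d_w$, one may take any $\gamma<(d_w-\beta)/2$. In general, neither inequality can be relaxed to include equality.

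The proof in \cite{CC} rests on an extension operator. That route is not available here, since a Euclidean domain with the fractional Sobolev extension property satisfies \eqref{e:AR} at small scales \cite{Zh}. As in \cite{Mu2}, we verify a capacity bound instead. The difficulty is that the bound required on $D$ is smaller than the ambient one by the factor $\theta(x,r)^2$, so discarding the jumps outside $D\times D$ does not suffice. We gain this factor in two steps. First we show that $\HK(\phi)$ always produces cut-off functions of strictly higher smoothness: the space also carries a process with time scale $r^\kappa\phi(r)$ for some $\kappa>0$. Then we use the extra smoothness in a trace estimate on $D$. The first step is a relative of the Euclidean self-improvement theorems in \cite{BR,KMS,ABES}, although its proof uses none of them. The second uses the telescoping of ball averages familiar from trace theory \cite{JW}.

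Section \ref{S:2} contains the conditions and the main theorem. In Section \ref{S:3} we remove reverse volume doubling from the capacity criterion. The two energy estimates are proved in Section \ref{S:4}, and the main theorem in Section \ref{S:5}. Section \ref{S:6} gives examples and proves that the threshold is sharp.

\section{Conditions and main theorem}\label{S:2}

As in \cite{Mu2}, a \emph{metric measure space} $(\sX,d,m)$ is a complete, locally compact, separable metric space with at least two points, together with a Radon measure of full support. Atoms are allowed. Balls $B(x,r)$ are open, and $V(x,r):=m(B(x,r))$. We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on the constants in the hypotheses, and $f\asymp g$ if $f\lesssim g\lesssim f$.

Condition (VD) means that, for some $d_1>0$,
\[
V(x,R)\lesssim(R/r)^{d_1}V(x,r)\quad\hbox{for }x\in\sX,\ 0<r\le R.
\]
It implies that $V(x,r)\asymp V(y,r)$ when $d(x,y)\lesssim r$. Together with completeness, it implies that bounded sets are relatively compact. (Completeness is not listed in \cite{CC}, but this consequence is used in the proof of Proposition 4.1 there.) An unbounded space satisfies (RVD) if $V(x,R)\gtrsim(R/r)^{d_2}V(x,r)$ for some $d_2>0$ and all $x\in\sX$, $0<r\le R$.

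Let $J\ge0$ be a symmetric Borel function on $\sX\times\sX$. Write $dJ:=J(x,y)m(dx)m(dy)$ and $\nabla u(x,y):=u(x)-u(y)$. The \emph{form with kernel} $J$ is
\begin{equation}\label{e:form}
\sE(u,v):=\frac12\int_{\sX\times\sX}\nabla u\,\nabla v\,dJ,\qquad
\sF:=\{u\in L^2(\sX;m):\sE(u,u)<\infty\}.
\end{equation}
It is Markovian, and it is closed by Fatou's lemma. We put $\sE(u):=\sE(u,u)$ and $\sE_1(u):=\sE(u)+\|u\|^2$, where $\|\cdot\|$ is the $L^2$-norm. Restricting the integral to $\{d<s\}$ or $\{d\ge s\}$ defines $\sE^{<s}$ and $\sE^{\ge s}$. When $\sF$ is dense in $L^2$, the generator is denoted by $\sL$ and the semigroup by $P_t$.

\begin{definition}
A Borel function $\psi:\sX\times(0,\infty)\to(0,\infty)$ is a \emph{scale function} if $\psi(x,r)\asymp\psi(y,r)$ whenever $d(x,y)\le r$, and there are $0<b_1\le b_2$ with
\begin{equation}\label{e:scale}
(R/r)^{b_1}\lesssim\frac{\psi(x,R)}{\psi(x,r)}\lesssim(R/r)^{b_2}\quad\hbox{for }x\in\sX,\ 0<r\le R.
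\end{equation}
We set $\psi(x,0):=0$ and $\psi^{-1}(x,t):=\inf\{r>0:\psi(x,r)\ge t\}$.
\end{definition}

By \eqref{e:scale}, $\psi(x,r)\asymp t$ if and only if $r\asymp\psi^{-1}(x,t)$. Scale functions that depend on position are used, for instance, in \cite{BM,GHH}. The letter $\phi$ always denotes an increasing scale function that does not depend on $x$, and $\beta_1\le\beta_2$ are its exponents in \eqref{e:scale}.

\begin{definition}
Let $\psi$ be a scale function.
\begin{enumerate}[(a)]
\item $\bJ_\psi$ holds if $J(x,y)\asymp\big(V(x,d(x,y))\psi(x,d(x,y))\big)^{-1}$ for a.e.\ $(x,y)$ with $x\ne y$. We then modify $J$ on a null set so that this holds for all $x\neq y$.
\item $\HK(\psi)$ holds if $(\sE,\sF)$ is a \emph{regular} Dirichlet form and each $P_t$ has a density that satisfies, for a.e.\ $(x,y)$,
\begin{equation}\label{e:HK}
p(t,x,y)\asymp\frac1{V(x,\psi^{-1}(x,t))}\wedge\frac{t}{V(x,d(x,y))\,\psi(x,d(x,y))}.
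\end{equation}
\item $\CP(\psi)_\le$ holds if there is $A\ge2$ such that, for all $x\in\sX$ and $r>0$, some continuous function $\eta$ satisfies
\[
\1_{B(x,r)}\le\eta\le\1_{B(x,Ar)}\quad\hbox{and}\quad\sE(\eta)\lesssim V(x,r)/\psi(x,r).
\]
We call $\eta$ a \emph{cut-off function at} $(x,r)$.
\end{enumerate}
\end{definition}

The proof of the main theorem uses the following known result on heat kernels.

\begin{theorem}[\cite{CKW,CKW2,Mu2}]\label{T:known}
Let $(\sX,d,m)$ be unbounded and satisfy {\rm(VD)} and {\rm(RVD)}. If $(\sE,\sF)$ is regular and satisfies $\bJ_\phi$ and $\CP(\phi)_\le$, then $\HK(\phi)$ holds, and the heat kernel has a version that is jointly continuous in $(t,x,y)$.
\end{theorem}

The estimate is \cite[Theorem 1.7]{Mu2}, which combines \cite[Theorem 1.6]{Mu2} with \cite[Theorem 1.13]{CKW}. Continuity follows from the parabolic H\"older regularity in \cite{CKW2}; see \cite[Remark 2.7(i)]{CC}. Under (VD), a continuous kernel that satisfies \eqref{e:HK} almost everywhere satisfies it everywhere. Indeed, $m$ has full support, and the right side changes by a bounded factor when $x$ and $y$ are moved slightly.

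\subsection{Consequences of (VD) and (G)}

\begin{lemma}\label{L:tail}
Under {\rm(VD)} and $\bJ_\psi$, for all $x\in\sX$, $r>0$ and $u\in L^2(\sX;m)$,
\[
\int_{B(x,r)^c}J(x,y)\,m(dy)\lesssim\frac1{\psi(x,r)}\quad\hbox{and}\quad
\sE^{\ge r}(u)\lesssim\int_\sX\frac{u(y)^2}{\psi(y,r)}\,m(dy).
\]
\end{lemma}

\begin{proof}
The annulus $B(x,2^{k+1}r)\setminus B(x,2^kr)$ contributes at most $C2^{-kb_1}/\psi(x,r)$ to the first integral. The second bound follows from the first, the symmetry of $J$, and $(\nabla u)^2\le2u(x)^2+2u(y)^2$.
\end{proof}

For an admissible set $D$, the measure $m_0:=m(\cdot\cap D)$ has support $\bD$. The \emph{reflected form} $(\bar\sE,\bar\sF)$ is the form with kernel $J$ on $(\bD,d,m_0)$:
\[
\bar\sE(u,v):=\frac12\int_{D\times D}\nabla u\,\nabla v\,dJ,\qquad
\bar\sF:=\{u\in L^2(\bD;m_0):\bar\sE(u)<\infty\}.
\]
For open $D$ this is the form studied in \cite{CC}. We call $(\bD,d,m_0,\bar\sE,\bar\sF)$ the \emph{reflected space}. Its volume function is $V_D$.

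\begin{lemma}\label{L:G}
Assume {\rm(VD)} and $\bJ_\phi$, and let $D$ be admissible and satisfy {\rm(G)}. Then $\phi_D$ is a scale function on $\bD$, and the reflected space satisfies {\rm(VD)} and $\bJ_{\phi_D}$. Moreover, $\theta(x,r)\asymp\theta(y,r)$ for $x,y\in\bD$ with $d(x,y)\lesssim r$.
\end{lemma}

\begin{proof}
Taking $R=2r$ in (G) gives $\theta(x,2r)\lesssim\theta(x,r)$. Hence $V_D(x,2r)\lesssim V_D(x,r)$ if $2r\le r_D$. If $2r>r_D$, both volumes equal $m(D)$. So $m_0$ is doubling, and the last assertion follows from the doubling of $m$ and $m_0$.

Since $V_D(x,\cdot)$ is non-decreasing, (VD) implies $\Cod(d_1)$. Thus $\phi_D$ satisfies \eqref{e:scale} with exponents $\delta$ and $\beta_2+d_1$. Finally, $\bJ_{\phi_D}$ follows from the identity
\begin{equation}\label{e:product}
V_D(x,r)\,\phi_D(x,r)=V(x,r)\,\phi(r)\quad\hbox{for }x\in\bD,\ 0<r\le r_D,
\end{equation}
which is a restatement of the definition of $\phi_D$.
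\end{proof}

\subsection{Main result}

Assume (VD) and $\HK(\phi)$. For $\kappa\ge0$, let $\phi_\kappa(r):=r^\kappa\phi(r)$, and let $\sE^{[\kappa]}$ be the form on $\sX$ with kernel $J(x,y)d(x,y)^{-\kappa}$. Define
\begin{equation}\label{e:threshold}
\kappa_*:=\sup\{\kappa\ge0:\sE^{[\kappa]}\hbox{ satisfies }\HK(\phi_\kappa)\},\qquad
\gamma_*:=\frac{\kappa_*}2\vee(2-\beta_2).
\end{equation}

\begin{theorem}\label{T:main}
Let $(\sX,d,m,\sE,\sF)$ satisfy {\rm(VD)} and $\HK(\phi)$. Then $\gamma_*>0$, and the following hold for every admissible set $D$.
\begin{enumerate}[\rm(a)]
\item Suppose that $D$ satisfies {\rm(G)} and $\Cod(\gamma)$ for some $\gamma<\gamma_*$. Then $m_0$ is doubling, $(\bar\sE,\bar\sF)$ is regular on $L^2(\bD;m_0)$, and it has a jointly continuous heat kernel with
\begin{equation}\label{e:main}
\bar p(t,x,y)\asymp\frac1{V_D(x,\phi_D^{-1}(x,t))}\wedge\frac t{V(x,d(x,y))\,\phi(d(x,y))}
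\end{equation}
for all $t>0$ and $x,y\in\bD$.
\item The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The reflected space satisfies {\rm(VD)} and $\HK(\psi)$ for some scale function $\psi$.
\item {\rm(G)} holds and the reflected space satisfies $\HK(\phi_D)$.
\item {\rm(G)} holds and the reflected space satisfies $\CP(\phi_D)_\le$.
\end{enumerate}
\item The reflected space satisfies {\rm(VD)} and $\HK(\phi)$ if and only if $D$ is Ahlfors regular.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:main}
\begin{enumerate}[(i)]
\item By Theorem \ref{T:crit} below, $\kappa_*\ge\kappa$ as soon as \emph{some} form of type \eqref{e:form} on $(\sX,d,m)$ satisfies $\HK(\phi_\kappa)$. Suppose that $V(x,r)\asymp r^{d_f}$ and that $\sX$ carries a diffusion with two-sided sub-Gaussian bounds of walk dimension $d_w$. Subordination gives such a form with time scale $r^\beta$ for every $\beta\in(0,d_w)$; see \cite{St,BSS}. So $\gamma_*\ge(d_w-\beta)/2$ when $\phi(r)=r^\beta$.
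\item Part (a) is false in general for $\gamma=\gamma_*$; see Examples \ref{E:Rn} and \ref{E:Vicsek}.
\item Every admissible set satisfies $\Cod(d_1)$. So if $d_1<\gamma_*$, the statements in (b) are equivalent to (G) alone. This applies to $\alpha$-stable processes on $\R$ with $\alpha<1$. It also applies on ultrametric spaces, where indicators of balls are cut-off functions and $\kappa_*=\infty$.
\end{enumerate}
\end{remark}

\section{A criterion without reverse volume doubling}\label{S:3}

Neither $\sX$ nor $\bD$ need satisfy (QRVD), so we need the following extension of Theorem \ref{T:known}.

\begin{theorem}\label{T:crit}
Assume {\rm(VD)}, and let $\psi$ be a scale function. For the form \eqref{e:form},
\[
\HK(\psi)\Longleftrightarrow\bJ_\psi+\CP(\psi)_\le.
\]
When these conditions hold, the heat kernel has a jointly continuous version.
\end{theorem}

\subsection{Three lemmas}

The first lemma removes the dependence of $\psi$ on position. This device is taken from \cite[Proposition 5.7]{BM}; its use for jump processes is pointed out in \cite{Mu2}.

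\begin{lemma}\label{L:metric}
Assume {\rm(VD)}, and let $\psi$ be a scale function. There are $\beta>0$ and a metric $\rho$ with $\rho(x,y)^\beta\asymp\psi(x,d(x,y))$. For any such $\beta$ and $\rho$, $(\sX,\rho,m)$ is a metric measure space with {\rm(VD)} and with the original topology. Each of $\bJ_\psi$, $\CP(\psi)_\le$ and $\HK(\psi)$ is equivalent to the corresponding condition for the metric $\rho$ and the scale function $r^\beta$.
\end{lemma}

\begin{proof}
Put $q(x,y):=\psi(x,d(x,y))+\psi(y,d(x,y))$, which is comparable to $\psi(x,d(x,y))$. For any $z$, either $d(x,y)\le2d(x,z)$ or $d(x,y)\le2d(y,z)$. So $q(x,y)\lesssim q(x,z)\vee q(z,y)$ by \eqref{e:scale}, and $q$ is a quasi-metric. A sufficiently small positive power of a quasi-metric is comparable to a metric \cite[Proposition 14.5]{He}. This gives $\beta$ and $\rho$.

By \eqref{e:scale}, whenever $\psi(x,r)\asymp t$,
\[
B(x,r/C)\subset B_\rho(x,t^{1/\beta})\subset B(x,Cr).
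\]
Hence the two metrics have the same topology and the same bounded sets. In particular, closed $\rho$-balls are compact and $\rho$ is complete. The inclusions also give
\[
m(B_\rho(x,t^{1/\beta}))\asymp V(x,\psi^{-1}(x,t)),\qquad m(B_\rho(x,\rho(x,y)))\asymp V(x,d(x,y)).
\]
These yield (VD) for $\rho$ and the claims about $\bJ_\psi$ and $\HK(\psi)$. Finally, by the inclusions, a cut-off function for either metric is one for the other, after the radius and $A$ are adjusted.
\end{proof}

The next lemma uses the standard discrete convolution; compare the proof of \cite[Proposition 2.1]{Mu2}. The weight $(d/s)^{\beta_1}$ in \eqref{e:conv} will be essential in Section \ref{S:4}.

\begin{lemma}\label{L:conv}
Assume {\rm(VD)}, $\bJ_\phi$ and $\CP(\phi)_\le$. There is $M>1$ such that, for all $u\in\sF$ and $s>0$, some $v$ in the $\sE_1$-closure of $\sF\cap C_c(\sX)$ satisfies
\begin{equation}\label{e:conv}
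\frac{\|u-v\|^2}{\phi(s)}+\sE^{<s}(v)\lesssim\int_{\{d<Ms\}}\Big(\frac{d(x,y)}s\Big)^{\beta_1}(\nabla u)^2\,dJ.
\end{equation}
Moreover, $(\sE,\sF)$ is regular.
\end{lemma}

\begin{proof}
Let $N$ be a maximal $s$-separated subset of $\sX$. By (VD), for each fixed $\lambda$ the balls $B(z,\lambda s)$, $z\in N$, have bounded overlap. Let $\eta_z$ be a cut-off function at $(z,s)$, and put $\chi_z:=\eta_z/\sum_{z'\in N}\eta_{z'}$. Then $\sum_z\chi_z=1$. Also $\chi_z=\eta_z/(1\vee S_z)$, where $S_z$ is the sum of the boundedly many $\eta_{z'}$ with $d(z,z')<2As$. Therefore $|\nabla\chi_z|\le|\nabla\eta_z|+|\nabla S_z|$, and
\[
\chi_z\in\sF\cap C_c(\sX),\qquad\sE(\chi_z)\lesssim V(z,s)/\phi(s).
\]
Let $u_z$ be the mean of $u$ on $B(z,s)$, and let $v:=\sum_zu_z\chi_z$. For finite $N'\subset N$, bounded overlap gives
\[
\sE_1\Big(\sum_{z\in N'}u_z\chi_z\Big)\lesssim\Big(1+\frac1{\phi(s)}\Big)\sum_{z\in N'}u_z^2\,V(z,s).
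\]
Since $\sum_{z\in N}u_z^2V(z,s)\lesssim\|u\|^2$, the series defining $v$ converges in $\sE_1$.

Put $B_z^*:=B(z,(A+3)s)$ and
\[
O_z:=\frac1{V(z,s)^2}\int_{B_z^*\times B_z^*}(\nabla u)^2\,dm\,dm.
\]
By Jensen's inequality, $\|u-v\|^2\le\sum_z\int\chi_z(u-u_z)^2dm\le\sum_zO_zV(z,s)$. Next let $d(x,y)<s$, and choose $z_0\in N$ with $d(x,z_0)<s$. We have
\[
\nabla v(x,y)=\sum_z(u_z-u_{z_0})\nabla\chi_z(x,y).
\]
Only boundedly many terms are non-zero. For each of them $B(z_0,s)\subset B_z^*$, so that $(u_z-u_{z_0})^2\lesssim O_z$. Thus $\sE^{<s}(v)\lesssim\sum_zO_z\sE(\chi_z)$. With $M:=2A+6$, the left side of \eqref{e:conv} is therefore bounded by a multiple of
\[
\sum_z\frac{O_zV(z,s)}{\phi(s)}\lesssim\int_{\{d<Ms\}}\frac{(\nabla u)^2}{V(x,s)\phi(s)}\,m(dx)m(dy).
\]
For $0<d(x,y)<Ms$, $\bJ_\phi$ gives $(V(x,s)\phi(s))^{-1}\lesssim(d(x,y)/s)^{\beta_1}J(x,y)$. This proves \eqref{e:conv}.

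By \eqref{e:conv} and Lemma \ref{L:tail},
\[
\sE(u-v)\le2\sE^{<s}(u)+2\sE^{<s}(v)+C\frac{\|u-v\|^2}{\phi(s)}\lesssim\sE^{<Ms}(u).
\]
So $\sE_1(u-v)\to0$ as $s\to0$. If $f\in C_c(\sX)$, then the functions $\sum_zf(z)\chi_z\in\sF\cap C_c(\sX)$ converge uniformly to $f$ as $s\to0$. Hence the form is regular.
\end{proof}

\begin{lemma}\label{L:bump}
Assume {\rm(VD)} and $\HK(\phi)$. There are $c>0$ and $A\ge2$ such that, for all $x_0\in\sX$ and $r>0$, the functions
\[
u:=P_{\phi(r)}\1_{B(x_0,r)}\quad\hbox{and}\quad w:=\big((u/c-1)\vee0\big)\wedge1
\]
satisfy $\1_{B(x_0,r)}\le w\le\1_{B(x_0,Ar)}$ a.e.\ and
\[
\sE(u)+\phi(r)\|\sL u\|^2\lesssim V(x_0,r)/\phi(r).
\]
If the heat kernel is continuous, then $w$ is continuous and its bounds hold everywhere.
\end{lemma}

\begin{proof}
The lower bound in \eqref{e:HK} gives $u\ge2c$ on $B(x_0,r)$ for some $c>0$. The upper bound gives $u(y)\lesssim\phi(r)/\phi(d(x_0,y))$ when $d(x_0,y)\ge2r$. So $u\le c$ off $B(x_0,Ar)$ for large $A$. By the spectral theorem, $\sE(P_tf)\le\|f\|^2/t$ and $\|\sL P_tf\|\le\|f\|/t$. The last assertion holds because $B(x_0,r)$ is relatively compact and \eqref{e:HK} is then valid everywhere.
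\end{proof}

\subsection{Proof of Theorem \ref{T:crit}}

By Lemma \ref{L:metric}, we may assume that $\psi(x,r)=\phi(r)=r^\beta$.

\smallskip
($\Longrightarrow$) This direction is standard; see \cite[Section 3]{CKW}. We recall the argument to make clear that it needs no reverse doubling. For non-negative $f,g\in\sF\cap C_c(\sX)$ with disjoint supports,
\[
\int f(x)g(y)\,dJ=-\sE(f,g)=\lim_{t\to0}\frac{\<P_tf,g\>}t\asymp\int\frac{f(x)g(y)\,m(dx)m(dy)}{V(x,d(x,y))\phi(d(x,y))}.
\]
By regularity, such $f$ and $g$ approximate the indicators of any two disjoint compact sets. This gives $\bJ_\phi$.

Let $w$ be as in Lemma \ref{L:bump}. By regularity, choose $w_n,g,h\in\sF\cap C_c(\sX)$ such that $w_n\to w$ in $\sE_1$ and a.e., and
\[
\1_{B(x_0,r/2)}\le g\le\1_{B(x_0,r)},\qquad\1_{B(x_0,Ar)}\le h\le\1_{B(x_0,2Ar)}.
\]
Then $\eta_n:=(w_n\vee g)\wedge h\to w$ a.e., and $|\nabla\eta_n|\le|\nabla w_n|+|\nabla g|+|\nabla h|$. The right side converges in $L^2(dJ)$, so $\sE(\eta_n)\to\sE(w)\lesssim V(x_0,r)/\phi(r)$ by generalized dominated convergence. For large $n$, $\eta_n$ is a cut-off function at $(x_0,r/2)$, with $4A$ in place of $A$.

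\smallskip
($\Longleftarrow$) The form is regular by Lemma \ref{L:conv}. We lift it to a space to which Theorem \ref{T:known} applies. The idea of using an auxiliary space comes from \cite{Ma}, where the atoms are smoothed out. Here we take a product with the $2$-adic numbers.

\emph{Step 1: the lifted kernel.} Let $|\cdot|$ and $\lambda$ be the absolute value and the Haar measure on $\Q_2$. Each $H_R:=\{a:|a|<R\}$ is a compact open subgroup, and $\lambda(H_R)\asymp R$. Equip $\wt\sX:=\sX\times\Q_2$ with the measure $m\otimes\lambda$ and the metric
\[
\ell=\ell((x,a),(y,b)):=d(x,y)\vee|a-b|.
\]
The ball of radius $r$ about $(x,a)$ has measure comparable to $rV(x,r)$. So $\wt\sX$ is unbounded and satisfies (VD) and (RVD). For $s>0$,
\begin{equation}\label{e:fibre}
\int_{\Q_2}\frac{\lambda(db)}{V(x,s\vee|b|)\,(s\vee|b|)^{1+\beta}}\asymp\frac1{V(x,s)s^\beta}.
\end{equation}
The lower bound comes from $b\in H_s$, and the upper bound from $V(x,s\vee|b|)\ge V(x,s)$.

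Let $K:=\big((V(x,\ell)+V(y,\ell))\ell^{1+\beta}\big)^{-1}$. For $x\ne y$, \eqref{e:fibre} shows that
\[
k(x,y):=\int K((x,0),(y,b))\,\lambda(db)\asymp J(x,y).
\]
Define $\wt J:=K\,J(x,y)/k(x,y)$ if $x\ne y$, and $\wt J:=K$ if $x=y$ and $a\neq b$. This kernel is symmetric, depends on $(a,b)$ only through $|a-b|$, and satisfies $\bJ_\phi$ on $\wt\sX$. Moreover,
\[
\int\wt J((x,a),(y,b))\,\lambda(db)=J(x,y)\quad\hbox{for }x\ne y.
\]
Let $(\wt\sE,\wt\sF)$ be the form with kernel $\wt J$.

\emph{Step 2: comparison of the forms.} Define an isometry $I_R:L^2(\sX)\to L^2(\wt\sX)$ by $I_Rf:=\lambda(H_R)^{-1/2}f\otimes\1_{H_R}$. Its adjoint is $I_R^*g(x)=\lambda(H_R)^{-1/2}\int_{H_R}g(x,a)\lambda(da)$. Let $\wt\sE^R$ and $\sE^R$ be the forms with kernels
\[
\wt J\,\1_{\{|a-b|<R\}}\quad\hbox{and}\quad J_R(x,y):=\int_{H_R}\wt J((x,0),(y,b))\,\lambda(db)\quad(x\ne y).
\]
By Lemma \ref{L:tail} on $\wt\sX$, the integrals in one variable of $\wt J\1_{\{|a-b|\ge R\}}$ and of $J-J_R$ are at most $CR^{-\beta}$. So $\wt\sE-\wt\sE^R$ and $\sE-\sE^R$ are bounded forms on $L^2$, of norm at most $CR^{-\beta}$. Since $H_R$ is a subgroup, for $x\ne y$,
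\begin{equation}\label{e:avg}
\nabla(I_R^*g)(x,y)\,J_R(x,y)=\lambda(H_R)^{-1/2}\int_{H_R\times H_R}\big(g(x,a)-g(y,b)\big)\wt J\,\lambda(da)\lambda(db).
\end{equation}
The Cauchy--Schwarz inequality then gives $\sE^R(I_R^*g)\le\wt\sE^R(g)$. If $|a-b|<R$, then $a$ and $b$ are both inside or both outside $H_R$. Hence $\wt\sE^R(I_Rf)=\sE^R(f)$ and, by \eqref{e:avg}, $\wt\sE^R(I_Rf,g)=\sE^R(f,I_R^*g)$. It follows that $I_R\sF\subset\wt\sF$ and $I_R^*\wt\sF\subset\sF$, and that for $f\in\sF$ and $g\in\wt\sF$,
\begin{equation}\label{e:inter}
\big|\wt\sE(I_Rf,g)-\sE(f,I_R^*g)\big|\lesssim R^{-\beta}\|f\|\,\|g\|.
\end{equation}

Let $\eta$ be a cut-off function at $(x,r)$. Taking $R=r$, $f=\eta$ and $g=I_r\eta$ in \eqref{e:inter}, we get $\wt\sE(\eta\otimes\1_{H_r})\lesssim rV(x,r)/r^\beta$. By translation invariance in $\Q_2$, the lifted form satisfies $\CP(\phi)_\le$. It is regular by Lemma \ref{L:conv}. By Theorem \ref{T:known}, it has a jointly continuous heat kernel $\wt p$ that satisfies \eqref{e:HK} on $\wt\sX$. This kernel is invariant under translations of $\Q_2$, since the form is.

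\emph{Step 3: projection.} Let $f$ be in the domain of $\sL$. By \eqref{e:inter}, $I_Rf$ is in the domain of $\wt\sL$, and $\|\wt\sL I_Rf-I_R\sL f\|\lesssim R^{-\beta}\|f\|$. Differentiating $s\mapsto\<I_RP_sf,\wt P_{t-s}g\>$ on $(0,t)$ gives $\|I_RP_t-\wt P_tI_R\|\lesssim tR^{-\beta}$. So for non-negative $f,g\in L^2(\sX;m)$,
\begin{align*}
\<P_tf,g\>&=\lim_{R\to\infty}\<\wt P_tI_Rf,I_Rg\>\\
&=\lim_{R\to\infty}\int g(x)f(y)\int_{H_R}\wt p(t,(x,0),(y,b))\,\lambda(db)\,m(dx)m(dy).
\end{align*}
Thus $P_t$ has the density $p(t,x,y):=\int_{\Q_2}\wt p(t,(x,0),(y,b))\lambda(db)$. With $s:=d(x,y)\vee t^{1/\beta}$, this integrand is comparable to $t$ times the integrand in \eqref{e:fibre}. Hence $p(t,x,y)\asymp t/(V(x,s)s^\beta)$, which is \eqref{e:HK}. Joint continuity follows by dominated convergence. \qed

\section{Energy estimates}\label{S:4}

Throughout this section the ambient space satisfies (VD) and $\HK(\phi)$. By Theorem \ref{T:crit}, it satisfies $\bJ_\phi$ and $\CP(\phi)_\le$, and its heat kernel is continuous. Our goal is the following.

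\begin{proposition}\label{P:cap}
We have $\kappa_*>0$. If an admissible set $D$ satisfies {\rm(G)} and $\Cod(\gamma)$ for some $\gamma<\gamma_*$, then the reflected space satisfies $\CP(\phi_D)_\le$.
\end{proposition}

\subsection{Self-improvement in the ambient space}

\begin{proposition}\label{P:self}
There is $\kappa>0$, depending only on the constants in {\rm(VD)}, \eqref{e:scale} and $\HK(\phi)$, such that for every $u$ in the domain of $\sL$ and every $r>0$,
\[
\sE^{[\kappa]}(u)\lesssim r^{-\kappa}\big(\sE(u)+\phi(r)\|\sL u\|^2\big).
\]
\end{proposition}

\begin{proof}
Let $\nu$ be the image of the measure $\frac12(\nabla u)^2dJ$ under $(x,y)\mapsto d(x,y)$. It is a measure on $(0,\infty)$ of total mass $\sE(u)$. Put $b:=\beta_1/2$ and
\[
Q(s):=\int\Big(\frac\tau s\wedge\frac s\tau\Big)^b\,\nu(d\tau).
\]
We first show that
\begin{equation}\label{e:reverse}
\nu((0,s))\le C_1Q(s)+C_1\phi(s)\|\sL u\|^2\quad\hbox{for all }s>0.
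\end{equation}
Take $v$ from Lemma \ref{L:conv}, and put $h:=u-v\in\sF$. By \eqref{e:conv},
\begin{equation}\label{e:Q}
\|h\|^2/\phi(s)+\sE^{<s}(v)\lesssim Q(s).
\end{equation}
The identity $\sE(u,h)=-\<\sL u,h\>$ can be written as
\begin{equation}\label{e:test}
\sE^{<s}(u)=\sE^{<s}(u,v)-\<\sL u,h\>-\sE^{\ge s}(u,h).
\end{equation}
The three terms on the right satisfy
\begin{align*}
|\sE^{<s}(u,v)|&\le\tfrac12\sE^{<s}(u)+\tfrac12\sE^{<s}(v),\\
|\<\sL u,h\>|&\le\phi(s)\|\sL u\|^2+\|h\|^2/\phi(s),\\
|\sE^{\ge s}(u,h)|&\le\int_{\{d\ge s\}}\Big(\frac sd\Big)^b(\nabla u)^2dJ+\int_{\{d\ge s\}}\Big(\frac ds\Big)^b(\nabla h)^2dJ\lesssim Q(s)+\frac{\|h\|^2}{\phi(s)}.
\end{align*}
In the last step, Lemma \ref{L:tail} is applied to the kernel $d^bJ$ and the scale function $r^{-b}\phi(r)$. Since $\sE^{<s}(u)=\nu((0,s))$ is finite, \eqref{e:reverse} follows from \eqref{e:Q} and \eqref{e:test}.

Let $\kappa:=\frac b2\wedge\frac b{6C_1}$. For $0<\varepsilon<r$, put $T_\varepsilon:=\int(\tau\vee\varepsilon)^{-\kappa}\nu(d\tau)<\infty$. We integrate \eqref{e:reverse} over $(\varepsilon,r)$ against $\kappa s^{-\kappa-1}ds$. The left side becomes
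\[
\int\big((\tau\vee\varepsilon)^{-\kappa}-r^{-\kappa}\big)_+\,\nu(d\tau)\ge T_\varepsilon-r^{-\kappa}\sE(u).
\]
On the right side we use $\int_0^r\phi(s)s^{-\kappa-1}ds\lesssim r^{-\kappa}\phi(r)$ and
\[
\int_\varepsilon^\infty\Big(\frac\tau s\wedge\frac s\tau\Big)^b\frac{ds}{s^{1+\kappa}}
\le\Big(\frac1{b-\kappa}+\frac1{b+\kappa}\Big)(\tau\vee\varepsilon)^{-\kappa}\le\frac3b(\tau\vee\varepsilon)^{-\kappa}.
\]
The result is
\[
T_\varepsilon\le\frac{3C_1\kappa}b\,T_\varepsilon+r^{-\kappa}\sE(u)+Cr^{-\kappa}\phi(r)\|\sL u\|^2.
\]
As $3C_1\kappa/b\le1/2$, the first term on the right can be absorbed. Finally, $T_\varepsilon\uparrow\sE^{[\kappa]}(u)$ as $\varepsilon\downarrow0$.
\end{proof}

\begin{corollary}\label{C:open}
For $\kappa$ as in Proposition \ref{P:self}, the form $\sE^{[\kappa]}$ satisfies $\HK(\phi_\kappa)$. Hence $\kappa_*>0$, and the supremum in \eqref{e:threshold} is never attained.
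\end{corollary}

\begin{proof}
The function $w$ of Lemma \ref{L:bump} is continuous, and by Proposition \ref{P:self},
\[
\sE^{[\kappa]}(w)\le c^{-2}\sE^{[\kappa]}(u)\lesssim V(x_0,r)/\phi_\kappa(r).
\]
So $\sE^{[\kappa]}$ satisfies $\CP(\phi_\kappa)_\le$. It also satisfies $\bJ_{\phi_\kappa}$, and Theorem \ref{T:crit} applies. If the supremum were attained, the same argument applied to $\sE^{[\kappa_*]}$ would give a larger exponent.
\end{proof}

\subsection{Near diagonal energy in $D$}

Let $D$ be admissible and satisfy (G) and $\Cod(\gamma)$. Fix $x_0\in\bD$, a finite $r\in(0,r_D]$ and $A\ge2$. For $k\ge0$, put
\[
U:=D\cap B(x_0,(A+1)r),\qquad s_k:=2^{-k}r,\qquad\Theta_k:=2^{\gamma k}\theta(x_0,r).
\]
By $\Cod(\gamma)$ and Lemma \ref{L:G},
\begin{equation}\label{e:dens}
V_D(x,s_k)\lesssim\Theta_kV(x,s_k)\quad\hbox{for }x\in U.
\end{equation}
Together with $\bJ_\phi$, this gives
\begin{equation}\label{e:shell}
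\int_{\{y\in D:\,s_{k+1}\le d(x,y)<s_k\}}J(x,y)\,m(dy)\lesssim\frac{\Theta_k}{\phi(s_k)}\quad\hbox{for }x\in U.
\end{equation}
We also have
\begin{equation}\label{e:dens2}
m(U\cap B(z,2s_k))\lesssim\Theta_kV(z,s_k)\quad\hbox{for }z\in\sX.
\end{equation}
Indeed, if the set on the left contains a point $x$, then it lies in $D\cap B(x,4s_k)$. Now use \eqref{e:dens} and the doubling of $m_0$ and $m$.

\begin{proposition}\label{P:trace}
If $\kappa>2\gamma$, then every continuous function $\eta$ on $\sX$ satisfies
\[
\int_{(U\times U)\cap\{d<r\}}(\nabla\eta)^2\,dJ\lesssim\theta(x_0,r)^2\,r^\kappa\,\sE^{[\kappa]}(\eta).
\]
\end{proposition}

\begin{proof}
Let $\eta_j(x)$ be the $m$-mean of $\eta$ on the ambient ball $B(x,s_j)$. Put
\[
\omega_j(x):=\frac1{V(x,s_j)}\Big(\int_{B(x,2s_j)\times B(x,2s_j)}(\nabla\eta)^2\,dm\,dm\Big)^{1/2},\qquad g_k:=\sum_{j\ge k}\omega_j.
\]
By Jensen's inequality and (VD), $|\eta_j(x)-\eta_{j+1}(x)|\lesssim\omega_j(x)$. In the same way, $|\eta_k(x)-\eta_k(y)|\lesssim\omega_k(x)$ if $d(x,y)<s_k$. By continuity, $\eta_j(x)\to\eta(x)$ for every $x$. Hence
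\begin{equation}\label{e:tele}
|\eta(x)-\eta(y)|\lesssim g_k(x)+g_k(y)\quad\hbox{when }d(x,y)<s_k.
\end{equation}
Using Fubini's theorem, then \eqref{e:dens2}, and then $\bJ_\phi$, we get
\begin{align*}
\int_U\omega_j^2\,dm&\lesssim\int_{\{d(z,z')<4s_j\}}(\nabla\eta(z,z'))^2\,\frac{m(U\cap B(z,2s_j))}{V(z,s_j)^2}\,m(dz)m(dz')\\
&\lesssim\Theta_j\int_{\{d(z,z')<4s_j\}}\frac{(\nabla\eta(z,z'))^2}{V(z,s_j)}\,m(dz)m(dz')\\
&\lesssim\Theta_j\,s_j^\kappa\,\phi(s_j)\,\sE^{[\kappa]}(\eta).
\end{align*}
Since $\kappa>\gamma$, the sequence $\Theta_js_j^\kappa$ decreases geometrically. As $\phi$ is increasing, Minkowski's inequality gives
\[
\int_Ug_k^2\,dm\lesssim\Theta_k\,s_k^\kappa\,\phi(s_k)\,\sE^{[\kappa]}(\eta).
\]
Now split $\{0<d<r\}$ into the sets $\{s_{k+1}\le d<s_k\}$. By \eqref{e:tele}, the symmetry of $J$ and \eqref{e:shell},
\begin{align*}
\int_{(U\times U)\cap\{d<r\}}(\nabla\eta)^2\,dJ&\lesssim\sum_{k\ge0}\frac{\Theta_k}{\phi(s_k)}\int_Ug_k^2\,dm\\
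&\lesssim\theta(x_0,r)^2\,r^\kappa\,\sE^{[\kappa]}(\eta)\sum_{k\ge0}2^{(2\gamma-\kappa)k}.
\end{align*}
The last series converges because $\kappa>2\gamma$.
\end{proof}

\subsection{Proof of Proposition \ref{P:cap}}

The first assertion is in Corollary \ref{C:open}. For the second, fix $x_0\in\bD$ and $r>0$. If $r>r_D$, the constant $1$ is a cut-off function at $(x_0,r)$ on the compact space $\bD$. So let $r\le r_D$. The required energy bound is then
\[
E:=\frac{V_D(x_0,r)}{\phi_D(x_0,r)}=\theta(x_0,r)^2\,\frac{V(x_0,r)}{\phi(r)}.
\]
Let $\eta$ be a continuous function on $\sX$ with $\1_{B(x_0,r)}\le\eta\le\1_{B(x_0,Ar)}$. By Lemma \ref{L:G}, we may apply Lemma \ref{L:tail} on $\bD$, which gives $\bar\sE^{\ge r}(\eta)\lesssim E$. If $x,y\in D$, $d(x,y)<r$ and $\eta(x)\ne\eta(y)$, then $x,y\in U$. It remains to choose $\eta$ so that
\begin{equation}\label{e:goal}
\int_{(U\times U)\cap\{d<r\}}(\nabla\eta)^2\,dJ\lesssim E.
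\end{equation}

\emph{Case 1: $\gamma<\kappa_*/2$.} Fix $\kappa>2\gamma$ such that $\sE^{[\kappa]}$ satisfies $\HK(\phi_\kappa)$. By Theorem \ref{T:crit}, we can choose $\eta$ with $r^\kappa\sE^{[\kappa]}(\eta)\lesssim V(x_0,r)/\phi(r)$. Proposition \ref{P:trace} gives \eqref{e:goal}.

\emph{Case 2: $\gamma<2-\beta_2$.} Take $A=2$ and $\eta:=(2-d(x_0,\cdot)/r)_+\wedge1$. By \eqref{e:shell}, the left side of \eqref{e:goal} is at most a constant times
\[
m(U)\sum_{k\ge0}4^{-k}\frac{\Theta_k}{\phi(s_k)}\lesssim E\sum_{k\ge0}2^{(\gamma+\beta_2-2)k}\lesssim E.
\]
In both cases $\eta|_{\bD}$ is the required cut-off function. \qed

\section{Heat kernel estimates}\label{S:5}

One more ingredient is needed for Theorem \ref{T:main}: stable-like bounds on $\bD$ determine their own scale function. Some care is required, since the jump kernel only sees those radii that occur as distances in $\bD$.

\begin{lemma}\label{L:nec}
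Assume {\rm(VD)} and $\HK(\phi)$ on $\sX$, and let $D$ be admissible. Suppose that the reflected space satisfies {\rm(VD)} and $\HK(\psi)$ for a scale function $\psi$. Then {\rm(G)} holds, and
\begin{equation}\label{e:same}
\psi(x,d(x,y))\asymp\phi_D(x,d(x,y))\quad\hbox{for all distinct }x,y\in\bD.
\end{equation}
If $\psi=\phi$, then $D$ is Ahlfors regular.
\end{lemma}

\begin{proof}
By Theorem \ref{T:crit}, $J$ satisfies $\bJ_\phi$ on $\sX$ and $\bJ_\psi$ on $\bD$. With \eqref{e:product}, this gives \eqref{e:same} for $m_0\otimes m_0$-a.e.\ pair. Both sides change by a bounded factor when $x$ and $y$ move by at most $d(x,y)/4$, because $m$ and $m_0$ are doubling. Since $m_0$ has support $\bD$, \eqref{e:same} holds for all pairs.

Fix $x\in\bD$. The set $S:=\{d(x,y):y\in\bD\}$ is closed, since bounded closed sets are compact. We claim that
\begin{equation}\label{e:gap}
\theta(x,R)\lesssim\theta(x,r)\quad\hbox{if }0<r\le R\hbox{ and }S\cap(r,R)=\emptyset.
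\end{equation}
This is trivial if $r\ge r_D$. Otherwise $V_D(x,R\wedge r_D)\le V_D(x,2r)\lesssim V_D(x,r)$, while $V(x,R\wedge r_D)\ge V(x,r)$. This proves the claim.

Let $\delta:=\beta_1\wedge b_1$, where $b_1$ is the lower exponent of $\psi$. By \eqref{e:gap}, the inequality in (G) holds for $r\le R$ if $S\cap(r,R)=\emptyset$. By \eqref{e:same}, it holds if $r,R\in S$. In the remaining case, let $r_1$ and $R_1$ be the smallest and largest points of $S\cap[r,R]$. Multiplying the inequalities for the pairs $(r,r_1)$, $(r_1,R_1)$ and $(R_1,R)$ gives (G).

Finally, let $\psi=\phi$. Then \eqref{e:same} says that $\theta(x,R)\asymp1$ for $R\in S\setminus\{0\}$. If $0<r<\diam(D)/2$, the set $S\cap[r,\infty)$ is non-empty. Applying \eqref{e:gap} with $R$ equal to its minimum, we get $\theta(x,r)\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We have $\gamma_*\ge\kappa_*/2>0$ by Proposition \ref{P:cap}.

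(a) By Lemma \ref{L:G} and Proposition \ref{P:cap}, the reflected space satisfies (VD), $\bJ_{\phi_D}$ and $\CP(\phi_D)_\le$. Theorem \ref{T:crit} gives regularity, a jointly continuous heat kernel, and $\HK(\phi_D)$. By \eqref{e:product}, this estimate is \eqref{e:main}.

(b) Lemma \ref{L:G} and Theorem \ref{T:crit} show that (iii)$\Leftrightarrow$(ii)$\Rightarrow$(i). Assume (i). Then (G) holds by Lemma \ref{L:nec}, so $\phi_D$ is a scale function. By \eqref{e:same}, the same $\beta$ and $\rho$ serve for $\psi$ and for $\phi_D$ in Lemma \ref{L:metric}. Hence $\HK(\psi)$ implies $\HK(\phi_D)$.

(c) Necessity is part of Lemma \ref{L:nec}. Conversely, let $D$ be Ahlfors regular. Given $x\in\bD$ and a finite $r\in(0,r_D]$, choose $y\in D\cap B(x,r/5)$. Then $V_D(x,r)\ge V_D(y,r/5)\gtrsim V(y,r/5)\gtrsim V(x,r)$. So $\theta\asymp1$ and $\phi_D\asymp\phi$, and (a) applies with $\gamma=0$.
\end{proof}

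\section{Examples and sharpness}\label{S:6}

\begin{example}[Outward cusps]
Consider the symmetric $\alpha$-stable process on $\R^2$ with $0<\alpha<1$, and let
\[
D:=\{(x_1,x_2):0<x_1<1,\ 0<x_2<x_1^q\},\qquad q>1.
\]
For $x\in\bD$ and $r\le r_D$ we have $V_D(x,r)\asymp r\,(r\wedge(x_1+r)^q)$. Hence
\[
r\,\theta(x,r)\asymp r\wedge(x_1+r)^q,\qquad
\phi_D(x,r)\asymp r^\alpha\vee\Big(r^{1+\alpha-q}\Big(\frac r{x_1+r}\Big)^q\Big).
\]
The set $D$ is not Ahlfors regular. It satisfies $\Cod(1)$, and $1<2-\alpha\le\gamma_*$. Condition (G) holds if $q<1+\alpha$, and it fails at $x=0$ otherwise. So the reflected process has stable-like heat kernel bounds exactly when $q<1+\alpha$. In that case they are given by \eqref{e:main}. At the tip,
\[
\bar p(t,0,0)\asymp t^{-(1+q)/(1+\alpha-q)}\quad\hbox{for }0<t\le1.
\]
\end{example}

The remaining examples are closed sets $D$ with
\begin{equation}\label{e:thin}
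\theta(x,r)\asymp1\wedge r^{-\gamma}\quad\hbox{for }x\in D,\ r>0.
\end{equation}
They satisfy (G) and $\Cod(\gamma)$, and they are not Ahlfors regular when $\gamma>0$. For $\gamma<\gamma_*$, Theorem \ref{T:main}(a) applies to them, with $\phi_D(x,r)\asymp\phi(r)(1\vee r^\gamma)$. The next lemma will show that its conclusion fails at $\gamma=\gamma_*$.

\begin{lemma}\label{L:fail}
Let $\sX\subset\R^n$ carry the Euclidean metric and satisfy $V(x,r)\asymp r^{d_f}$ and $\HK(r^\beta)$. Let $D\ni0$ satisfy \eqref{e:thin}, and put $\sigma:=d_f+1-\beta-2\gamma$. Suppose there is $c>0$ such that, for all $1\le s\le R$, $D$ contains at least $c(R/s)^\sigma$ half-lines that start in $B(0,R/2)$ and are at mutual distance at least $s$. Then the reflected space does not satisfy $\HK(\psi)$ for any scale function $\psi$.
\end{lemma}

\begin{proof}
The measure $m_0$ is doubling. By Theorem \ref{T:main}(b), it suffices to disprove $\CP(\phi_D)_\le$. Let $\1_{B(0,R)}\le\eta\le\1_{B(0,AR)}$ on $D$, and let $s=2^k\in[1,R]$. On one of the half-lines, let $z_j$ be the point at distance $js$ from the endpoint. Let $a_j$ be the mean of $\eta$ on $B_j:=D\cap B(z_j,s/10)$. Then $a_0=1$, and $a_j=0$ for $j\ge(A+1)R/s$. By the inequalities of Jensen and Cauchy--Schwarz,
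\[
\sum_{j\ge0}\int_{B_j\times B_{j+1}}(\nabla\eta)^2\,dJ\gtrsim\frac{s^{2(d_f-\gamma)}}{s^{d_f+\beta}}\sum_{j\ge0}(a_j-a_{j+1})^2\gtrsim\frac{s^\sigma}R.
\]
On $B_j\times B_{j+1}$ we have $4s/5<d<6s/5$. So these product sets are pairwise disjoint as $j$, the half-line and $k$ vary. Summing over all of them gives $\bar\sE(\eta)\gtrsim R^{\sigma-1}\log R$. On the other hand, $V_D(0,R)/\phi_D(0,R)\asymp R^{\sigma-1}$. Letting $R\to\infty$ shows that $\CP(\phi_D)_\le$ fails.
\end{proof}

For $a\in[0,1]$, let $\Lambda_a:=\{k\ge1:\lfloor ak\rfloor>\lfloor a(k-1)\rfloor\}$. This set has $\lfloor aN\rfloor$ elements in $\{1,\dots,N\}$. All digit sequences $(v_k)_{k\ge1}$ below have finitely many non-zero terms.

\begin{example}[Sharpness in $\R^n$]\label{E:Rn}
Consider the symmetric $\alpha$-stable process on $\R^n$, where $n\ge3$ and $0<\alpha<2$. Let $F_a$ be the union of the intervals $[0,1]+\sum_k2^{k-1}v_k$, where $v_k\in\{0,1\}$ for all $k$ and $v_k=0$ for $k\in\Lambda_a$. A dyadic interval of length $2^N$ that contains one of these unit intervals contains exactly $2^{N-\lfloor aN\rfloor}$ of them. Hence $D:=\R\times F_a^{\,n-1}$ satisfies \eqref{e:thin} with $\gamma=a(n-1)$.

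Choose $a$ so that $\gamma=2-\alpha$. Then $\sigma=n-1-\gamma$. Comparing volumes in $\R^{n-1}$ shows that, for $1\le s\le R$, a maximal $s$-separated subset of $F_a^{\,n-1}\cap B(0,R/2)$ has at least $c(R/s)^\sigma$ points $e$. Lemma \ref{L:fail} applies with the half-lines $[0,\infty)\times\{e\}$. By Theorem \ref{T:main}(a), this forces $\gamma_*\le2-\alpha$. Thus $\gamma_*=2-\alpha$, and the conclusion of (a) fails for $\gamma=\gamma_*$.
\end{example}

\begin{example}[Sharpness on the Vicsek set]\label{E:Vicsek}
Let
\[
W_0:=\{(0,0),(1,1),(2,2)\},\qquad W:=W_0\cup\{(0,2),(2,0)\},
\]
and let $K\subset[0,1]^2$ be the non-empty compact set with $3K=\bigcup_{v\in W}(K+v)$. The unbounded Vicsek set $\sX:=\bigcup_{N\ge0}3^NK$, with its Hausdorff measure, has $V(x,r)\asymp r^{d_f}$ for $d_f=\log5/\log3$. Its Brownian motion satisfies sub-Gaussian bounds with $d_w=d_f+1$; see \cite{Ba}. Take $\phi(r)=r^\beta$ with $3-d_f\le\beta<d_w$, a range that includes indices $\beta\ge2$. By Remark \ref{R:main}(i), $\gamma_*\ge\kappa_*/2\ge(d_w-\beta)/2$.

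Let $D$ be the union of the unit cells $K+\sum_k3^{k-1}v_k$, where $v_k\in W$ for all $k$ and $v_k\in W_0$ for $k\in\Lambda_a$. A cell of side $3^N$ that contains one of them contains exactly $5^N(3/5)^{\lfloor aN\rfloor}$ of them. So \eqref{e:thin} holds with $\gamma=a(d_f-1)$. Moreover, $D$ contains the half-line $\{(t,t):t\ge0\}$.

Since $\beta\ge3-d_f$, we can choose $a\in(0,1]$ with $\gamma=(d_w-\beta)/2$. Then $\sigma=0$, and Lemma \ref{L:fail} applies with this single half-line. Thus $\gamma_*=\kappa_*/2=(d_w-\beta)/2$, and the conclusion of Theorem \ref{T:main}(a) again fails for $\gamma=\gamma_*$. In particular, the factor $1/2$ in \eqref{e:threshold} cannot be increased.
\end{example}

\end{document}
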